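# The Langlands–Kottwitz–Scholze formula via truncated apertures and CM lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Youcis's trace formula for Shimura varieties of abelian type at bad level, including the properties of the local test functions needed to state it. The test functions are traces on the nearby cycles of a stack of truncated apertures. The weighted point count is deduced from the unweighted count of Kisin–Shin–Zhu by an inequality that is forced to be an equality.

## Introduction

Scholze [Sch2] introduced test functions $\phi_{\tau,h}$ which extend Kottwitz's point counting formula to ramified level in the PEL case. Youcis [You] defined them for all unramified groups, using deformation spaces of $(\mathcal G,\mu)$-apertures, and proved the following. The terms are recalled in §1 and §4.1.

**Main Theorem** ([You, Theorem 1], in the general form given in the body of that paper)**.** *Let $(G,X)$ be a Shimura datum of abelian type, $p>2$ a prime, and $\mathcal G$ a reductive $\mathbb Z_p$-model of $G$. Let $h\colon\mathcal G^c(\mathbb Z_p)\to\mathbb Q$ be locally constant, and let $\tau\in W_E$ lift the $j$-th power of geometric Frobenius, where $j\geqslant1$.*

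1. *The function $\phi_{\tau,h}$ attached to $(\mathcal G^c,\mu)$ is locally constant, compactly supported, $\mathbb Q$-valued and independent of $\ell\ne p$.*
2. *Put $\phi=\mathbf 1_\Omega\cdot(\phi_{\tau,h}\circ\mathrm{pr}^c)$. For each $f^p\in\mathcal H(G(\mathbb A_f^p),\mathsf K^p)$ there is a $j_0$, depending only on $f^p$, such that for $j\geqslant j_0$*
$$\operatorname{tr}\big(\tau\times(h\circ\mathrm{pr}^c)f^p\mid H_c^*(G,X,\xi)\big)=\sum_{\gamma_0\in\Sigma}\ \sum_{\mathfrak c}\ \bar\iota(\gamma_0)^{-1}c_2(\gamma_0)\,c_1(\mathfrak c)\operatorname{tr}\xi(\gamma_0)\,\mathrm O_\gamma(f^p)\,\mathrm{TO}_\delta(\phi).$$
*Here $\mathfrak c$ runs over the $p^n$-admissible Kottwitz parameters with first entry $\gamma_0$ and $\alpha(\mathfrak c)=0$. When $G^{\rm ad}$ is $\mathbb Q$-anisotropic, $j_0=1$ works.*

We do not assume that $G=G^c$, or that $G^{\rm der}$ is simply connected.

**The goal of this article.** The proof in [You] has three long parts:

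- a study of the continuity of the action of $\operatorname{Aut}(b)$ on the deformation tower, together with new $\ell$-independence results for non-quasi-compact rigid spaces;
- a rigid-analytic trace formula;
- a verification, through the construction in [Kis17] and [KSZ], that the Langlands–Rapoport-$\tau$ bijection respects crystals.

We replace these by two observations.

**The local observation.** The cohomology defining $\phi_{\tau,h}(b)$ is a stalk of nearby cycles on the stack of truncated apertures. It therefore depends only on a truncation of $b$, which gives local constancy with an explicit level. The Shimura variety is smooth over the same stack, so the local terms of the Lefschetz formula come from smooth base change.

**The global observation.** No Langlands–Rapoport bijection has to be examined. Using CM lifts, we embed the set of fixed points, with its weights, into a set whose size is at most Kottwitz's sum. By [KSZ] the number of fixed points equals that sum, so the embedding is onto. Only this numerical statement of their main theorem is needed, and Galois gerbs do not appear below.

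**Remark (Earlier work).**

- The theorem is Youcis's. We share with [You] the inputs from [GM], [IKY], [MY] and [Wu]. The other results of [You] are not treated here.
- For Lubin–Tate towers, Scholze [Sch1, §2] obtained local constancy by algebraizing deformations of truncated Barsotti–Tate groups. Section 1 is a stack-theoretic form of that idea. The unramified twist used there also occurs in the appendix of [You].
- The group $G_2$ of §3 is Lovering's [Lov], and the isogenies $[c]$ are a form of Kisin's twisting construction [Kis10, §3].
- The count in §4 follows the pattern of [Kot, §§16–17]. See [Lee] for a direct count at hyperspecial level in the Hodge-type case.

### Notation and conventions

- $Z$ is the center of $G$. The map $\mathrm{pr}^c\colon G\to G^c$ is the cuspidal quotient [KSZ, §1.5], and $\xi$ is an algebraic $\overline{\mathbb Q}_\ell$-representation of $G^c$.
- $\mathsf K=\mathcal G(\mathbb Z_p)\mathsf K^p$ with $\mathsf K^p$ neat. Shrinking $\mathsf K^p$ changes neither side of the formula. We put $Z_{\mathsf K}=Z(\mathbb A_f)\cap\mathsf K$ and $Z(\mathbb Q)_{\mathsf K}=Z(\mathbb Q)\cap\mathsf K$.
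- We fix $\mathbb C\simeq\overline{\mathbb Q}_p$. The resulting completion of the reflex field is $E=W[1/p]$, where $W=W(k)$ and $|k|=p^r$. The unramified extensions of degree $j$ are $k_j,W_j,E_j$, and $n=rj$.
- $O=W(\bar k)$, $L=O[1/p]$, and $N(b)=b\,\sigma(b)\cdots\sigma^{n-1}(b)$.
- $\mu_x$ is the Hodge cocharacter of $x\in X$, and $\mu$ is a cocharacter of $\mathcal G_W$ conjugate to $-\mu_x$. We put $\Omega=\mathcal G(W_j)\sigma(\mu)(p)\mathcal G(W_j)$.
- A *frame* of a $\mathcal G$-crystal is a trivialization of its torsor. It turns the Frobenius into $b\sigma$. We write $\nu_b$ and $\kappa(b)$ for the Newton cocharacter and Kottwitz invariant.
- Realizations are covariant, with signs as in [Kot] and [KSZ].

## 1. The test functions

In this section we prove part (1) of the Main Theorem. Here $\mathcal G$ may be any reductive $\mathbb Z_p$-group and $\mu$ any minuscule cocharacter of $\mathcal G_W$. Write $\Gamma_m=\mathcal G(\mathbb Z/p^m)$.

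**Setup 1.1.** Let $\mathrm{BT}_m$ be the stack of $m$-truncated $(\mathcal G,\mu)$-apertures, and $\mathrm{BT}_\infty=\varprojlim\mathrm{BT}_m$. We use two facts.

- **(A1)** [GM, Theorem D, Proposition 10.2.9]. The $\mathrm{BT}_m$ are smooth $p$-adic formal Artin stacks over $W$, with smooth transition maps. Each $b\in\mathrm{BT}_\infty(k_j)$ has a universal deformation ring $R_b$, which is a power series ring over $W_j$.
- **(A2)** [MY, §4.1]. There is a quasi-compact smooth Artin $W$-stack $\mathcal B_m$ with affine diagonal, $p$-adic completion $\mathrm{BT}_m$ and generic fiber $B\Gamma_m$. The two are glued by the étale realization.

The syntomification of $k_j$ is obtained from its filtered prismatization by gluing two open copies of $\operatorname{Spf}W_j$. The standard torsor of type $\mu$ is trivialized on both copies. Gluing it by $g\in\mathcal G(W_j)$ gives the aperture whose crystal is $g\,\sigma(\mu)(p)$. Every $b\in\Omega$ is $\sigma$-conjugate under $\mathcal G(W_j)$ to such an element, and so defines an aperture. We write $b_m\in\mathcal B_m(k_j)$ for its truncation.

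**Definition 1.2** ([You])**.** For $b\in\Omega$, let $\mathcal D_m(b)$ be the $\Gamma_m$-cover of the open polydisk $(\operatorname{Spf}R_b)_\eta$ given by the étale realization of the universal deformation. If $h$ factors through $\Gamma_m$, put
$$\phi_{\tau,h}(b)=|\Gamma_m|^{-1}\sum_{g\in\Gamma_m}h(g)\operatorname{tr}\big(\tau\times g\mid H^*(\mathcal D_m(b)_{\mathbb C_p},\overline{\mathbb Q}_\ell)\big),$$
and extend by zero to $G(E_j)$.

**Construction 1.3.** A *chart* is a smooth map $U\to\mathcal B_m$ from a $W$-scheme of finite type. It gives a $\Gamma_m$-torsor $\pi\colon P\to U_E$. The sheaves $R^i\Psi(\pi_*\overline{\mathbb Q}_\ell)$ on $U_{\bar k}$ carry commuting actions of $\Gamma_m$ and $\operatorname{Gal}(\bar E/E)$.

By smooth base change along the projections of $U\times_{\mathcal B_m}U'$, they descend with these actions to sheaves $\Psi^i$ on $\mathcal B_{m,\bar k}$. Thus each $z\in\mathcal B_m(k_j)$ has a stalk $\Psi^i_z$. This is a finite-dimensional representation of $\operatorname{Gal}(\bar E/E_j)\times\Gamma_m$ which depends only on the isomorphism class of $z$.

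**Proposition 1.4.** *There is an equivariant isomorphism $H^i(\mathcal D_m(b)_{\mathbb C_p},\overline{\mathbb Q}_\ell)\simeq\Psi^i_{b_m}$.*

*Proof.* By (A1), the map $\operatorname{Spf}R_b\to\mathcal B_m$ is formally smooth. By Artin's algebraization theorem [Art, Corollary 3.2], it is the completion of a chart $U$ at a point $u$ with residue field $k_j$. Hence $\mathcal D_m(b)$ is the restriction of $P$ to the tube of $u$.

By [Ber, Theorem 3.1, Corollary 3.5], the stalk at $u$ of the nearby cycles of a finite local system of order prime to $p$ is canonically the cohomology of the geometric tube. Apply this to $\pi_*\mathbb Z/\ell^a$ and pass to the limit. ∎

**Theorem 1.5.** *If $h$ factors through $\Gamma_m$, then $\phi_{\tau,h}$ is bi-invariant under $\ker(\mathcal G(W_j)\to\mathcal G(W_j/p^m))$. It is compactly supported, $\mathbb Q$-valued and independent of $\ell$.*

*Proof.* The support lies in the compact set $\Omega$.

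**Step 1: Invariance.** The function is invariant under $\sigma$-conjugation by $\mathcal G(W_j)$, and the kernel is normal and $\sigma$-stable. It therefore suffices to compare $g\,\sigma(\mu)(p)$ and $g'\sigma(\mu)(p)$ when $g\equiv g'\bmod p^m$. Their truncations are glued from the same torsor by the same element. Proposition 1.4 shows that the values agree.

**Step 2: Rationality and independence of $\ell$.** Mieda's theorem [Mie, Theorem 6.2.2] says the following. Let $V$ be a flat separated $W_j$-scheme of finite type with smooth equidimensional generic fiber, and let $v\in V(k_j)$. Then the alternating trace of $\tau$ on $(R\Psi\,\mathbb Q_\ell)_v$ is an integer independent of $\ell$.

Take $(U,u)$ as in Proposition 1.4, with $U$ a connected affine $W_j$-scheme, and fix $g\in\Gamma_m$. Twist $P$ by the unramified homomorphism $\operatorname{Gal}(\bar E/E_j)\to\langle g\rangle$ that makes $\tau$ act on the twist as $\tau\times g$ acts on $P$. Let $V$ be the normalization of $U$ in this twist. Since $V\to U$ is finite,
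$$\operatorname{tr}(\tau\times g\mid\Psi^*_{b_m})=\sum_{v\in V(k_j),\ v\mapsto u}\operatorname{tr}\big(\tau\mid(R\Psi\,\mathbb Q_\ell)_v\big).$$
The right side is an integer independent of $\ell$. ∎

## 2. The primitive trace formula

We return to $(G,X)$ and express the trace as a sum over fixed points. Section 1 is now applied to $(\mathcal G^c,\mu)$.

**Setup 2.1.** Let $\mathscr S_{\mathsf K}$ be Kisin's smooth model over $W$ [Kis10]. Put $\mathscr S(G)=\varprojlim_{\mathsf K^p}\mathscr S_{\mathsf K}$, and let $\Phi$ be the $p^r$-Frobenius on $\bar k$-points. We use the following.

- **(S1)** [IKY], [MY]. There is a map $\mathscr S_{\mathsf K}\to\varprojlim\mathcal B_m$ which is formally étale on $p$-adic completions and which classifies the $\mathcal G^c(\mathbb Z_p)$-torsor of level structures on the generic fiber. It is compatible with prime-to-$p$ Hecke operators and with morphisms of unramified Shimura data. In the Hodge-type case, its crystals are those of the universal abelian scheme with its tensors.
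- **(S2)** [Wu, Proposition 5.21, Corollary 4.51]. Let $\pi$ be the cover of the generic fiber given by a deeper level at $p$. Then $H_c^i(\mathscr S_{\mathsf K,\bar k},R\Psi\,\pi_*\mathcal F_\xi)$ maps isomorphically to the compactly supported cohomology of that cover. If $G^{\rm ad}$ is $\mathbb Q$-anisotropic, then $\mathscr S_{\mathsf K}$ is proper.

By linearity we take $f^p=\operatorname{vol}(\mathsf K^p)^{-1}\mathbf 1_{\mathsf K^pg^{-1}\mathsf K^p}$ from now on. Put $\mathsf K^p_g=\mathsf K^p\cap g\mathsf K^pg^{-1}$ and
$$\mathrm{Fix}=\{y\in\mathscr S(G)(\bar k)/\mathsf K_g^p:\ \Phi^jy=yg\text{ in }\mathscr S_{\mathsf K}(\bar k)\}.$$
A lift $\tilde y\in\mathscr S(G)(\bar k)$ of $y\in\mathrm{Fix}$ satisfies $\Phi^j\tilde y=\tilde y\gamma_y^{-1}$ for some $\gamma_y\in\mathsf K^pg^{-1}$. By Hecke equivariance, this relation descends the aperture at $\tilde y$ to $k_j$. Let $\delta(y)\in G^c(E_j)$ be the Frobenius of the descended crystal in some frame.

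**Proposition 2.2.** *There is a $j_0$, depending only on $g$ and equal to $1$ if $\mathscr S_{\mathsf K}$ is proper, such that for $j\geqslant j_0$*
$$\operatorname{tr}\big(\tau\times(h\circ\mathrm{pr}^c)f^p\mid H_c^*(G,X,\xi)\big)=\sum_{y\in\mathrm{Fix}}\operatorname{tr}\xi(\gamma_{y,\ell})\,\phi_{\tau,h}(\delta(y)).$$

*Proof.* Let $h$ factor through $\Gamma_m$. By (S1) and (A1), the map $\varpi\colon\mathscr S_{\mathsf K}\to\mathcal B_m$ is a chart. So (S2) lets us compute the trace on
$$\sum_i(-1)^iH_c^*(\mathscr S_{\mathsf K,\bar k},\mathcal F_\xi\otimes\varpi^*\Psi^i).$$
The operator is a cohomological correspondence on the $\Phi^j$-twist of the finite étale Hecke correspondence of $g$, and that Hecke correspondence lies over $\mathcal B_m$.

By [Var, Theorem 2.3.2], the trace is the sum of the naive local terms once $j$ exceeds a bound depending only on the Hecke correspondence. In the proper case every $j\geqslant1$ is allowed.

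The term at $y$ is a product of two traces. On $\mathcal F_\xi$ it is $\operatorname{tr}\xi(\gamma_{y,\ell})$, as in [Kot, §16]. On $\Psi^i$ the operator is $\tau\times h$ followed by the Hecke identification of apertures. That identification is the descent datum defining $\delta(y)$. So the second factor is $\operatorname{tr}(\tau\times h\mid\Psi^i_{\delta(y)_m})$, and Proposition 1.4 concludes. ∎

## 3. Isogenies in the abelian-type case

In this section we construct a groupoid of isogenies for $(G,X)$. We need to know two things about it: that it has CM lifts (Lemma 3.6), and how it relates to points (Proposition 3.7). In this section only, $g$ denotes an arbitrary element of $G(\mathbb A_f^p)$.

### 3.1. Auxiliary Shimura data

**Setup 3.1.** Fix a component $X^+$ of $X$. A subscript $+$ denotes its stabilizer.

By [Kis17, Lemma 4.6.6] there is a Hodge-type datum $(G_0,X_0)$, unramified at $p$, with the same adjoint datum as $(G,X)$. Its derived group $G^\sharp$ covers $G^{\rm der}$, and its reflex field lies in $E$. We may assume that $X_0$ contains $X^+$.

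The group $G^\sharp$ is a product of Weil restrictions of groups with fundamental group $1$ or $\mu_2$ [KPZ, §7.2]. It therefore satisfies the Hasse principle for $H^1$ [San, §4].

Let $F$ be the compositum of the two reflex fields and an imaginary quadratic field split at $p$. Then $F$ is unramified at $p$, with completion $E$. Put $R=\operatorname{Res}_{F/\mathbb Q}\mathbb G_m$, with its tautological cocharacter $\mu_R$.

The cuspidal quotient $S=R^c$ is the Serre group of $F$. It is the Mumford–Tate group of a CM abelian variety $B$, because its characters are generated by CM types. The group $S(\mathbb R)$ is connected: $S$ modulo the weight torus is $\mathbb R$-anisotropic, and the weight factors through $\mathbb C^\times$.

Using reflex norms, form the Shimura data with groups
$$G_2=G_0\times_{G_0^{\rm ab}}R,\qquad G_1=G_2^c=G_0\times_{G_0^{\rm ab}}S.$$
Both have derived group $G^\sharp$. We write $\mathrm{ab}$ for their projections to $R$ and $S$.

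The datum $G_1$ is of Hodge type. Indeed, add $H_1(B,\mathbb Q)$ to a symplectic representation of $G_0$ and call the sum $V$. The two similitude characters agree on $G_1$, since they are rational characters with the same pairing against the Hodge cocharacter.

There is also a morphism of Shimura data $\beta\colon G_2\to G$. Indeed, $G'=(G_0\times_{G^{\rm ad}}G)^\circ$ has derived group $G^\sharp$, so it equals $G_0\times_{G_0^{\rm ab}}G'^{\,\rm ab}$. The reflex norm $R\to G'^{\,\rm ab}$ then gives $G_2\to G'\to G$.

Give all these groups the reductive $\mathbb Z_p$-models determined by $\mathcal G^{\rm ad}$. Over $W$, the maps from $\mathscr S(G_2)$ to $\mathscr S(G_1)$ and to $\mathscr S(G)$ are limits of finite étale maps [Kis10, §3.4]. Each of our groups $H$, including $G^\sharp$, satisfies
$$H(\mathbb Q_p)=\mathcal H(\mathbb Z_p)H(\mathbb Q)_+\tag{3.1}$$
by [Kis10, Lemma 2.2.6].

**Notation 3.2.** For $x\in X^+$, let $A_x$ be the abelian variety up to isogeny with $H_1=V$ and Hodge structure $x$. It has $B$ as a factor. Let $\mathcal X\subset X^+$ be the set where $A_x$ has good reduction, and write $\bar A_x$ for the reduction.

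For $x\in\mathcal X$, let $\langle x,g\rangle\in\mathscr S(G)(\bar k)$ be the reduction of the complex point $[x,g]$. We use the same notation for $G_1$ and $G_2$. Every $\bar k$-point has this form, by smoothness and (3.1).

**Construction 3.3 (Frames).** Let $\mathcal H$ be reductive over $\mathbb Z_p$, and let $\rho$ be a crystalline $\mathcal H(\mathbb Z_p)$-valued representation of an open subgroup of inertia. Breuil–Kisin theory gives an $\mathcal H$-crystal $\mathbb D(\rho)$ over $\bar k$, functorial in $\mathcal H$, whose isocrystal is $D_{\rm cris}(\rho)$ ([Kis10, §1], [KSZ, §4]). If $\rho$ comes from an aperture or an abelian scheme, then $\mathbb D(\rho)$ is the crystal of the special fiber [IKY].

For a cocharacter $\lambda$ of a $\mathbb Q_p$-torus $T$, let $\rho_{T,\lambda}$ be the Lubin–Tate character followed by the reflex norm of $\lambda$. It is functorial in $(T,\lambda)$. It is crystalline, and its $T$-isocrystal has Kottwitz invariant $-\lambda$ ([Kot, §12], [KSZ, §4.3]). By Shimura–Taniyama, these characters give the action of a small open subgroup of inertia on the $p$-adic Tate module of a CM abelian variety.

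For $x\in\mathcal X$, the Tate module of $A_x$ and the character $\rho_{R,\mu_R}$ therefore have the same image in $S$. Together they define a $\mathcal G_2(\mathbb Z_p)$-valued representation $\rho_x$.

Fix a frame of $\mathbb D(\rho_{R,\mu_R})$, and for each $x$ choose a frame of $\mathbb D(\rho_x)$ inducing it. Write $b_x$ for the Frobenius, and also for its images in $G_1(L)$ and $G(L)$. It has relative position $\sigma(\mu)$, because its images in $G_1$ and $R$ do. By (S1), the crystal at $\langle x,g\rangle$ inherits a frame, with Frobenius $\mathrm{pr}^c(b_x)$. The Hecke action respects these frames.

### 3.2. The groupoid

For $x,x'\in\mathcal X$, let $I^1_{x,x'}$ be the $\mathbb Q$-variety of quasi-isogenies $f\colon\bar A_x\to\bar A_{x'}$ whose $\ell$-adic realizations $f_\ell$ and crystalline realization $f_p$ lie in $G_1$. We write $f^p=(f_\ell)_{\ell\ne p}$. The realizations are closed embeddings, over $\mathbb Q_\ell$ and $L$ respectively, and
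$$(\sigma f)_p=b_{x'}\,\sigma(f_p)\,b_x^{-1}\qquad\text{for }f\in I^1_{x,x'}(L).\tag{3.2}$$

Restriction to the factor $\bar B$ gives a $\mathbb Q$-morphism $\mathrm{ab}\colon I^1_{x,x'}\to S$. This is because $S$ is a closed $\mathbb Q$-subgroup of $\operatorname{End}(\bar B)_{\mathbb Q}^\times$, and membership can be tested $\ell$-adically. Put $I^\sharp_{x,x'}=\mathrm{ab}^{-1}(1)$. By our choice of frames, all its realizations lie in $G^\sharp$.

**Construction 3.4.** Let $Z^\sharp$ be the center of $G^\sharp$, so that $G=(G^\sharp\times Z)/Z^\sharp$. Define
$$I_{x,x'}=(I^\sharp_{x,x'}\times Z)/Z^\sharp,\qquad I_x=I_{x,x}.$$
These varieties form a groupoid. Their realizations are closed embeddings into $G$ satisfying (3.2). An *isogeny* is a $\mathbb Q$-point. The same recipe gives $I^1_{x,x'}$ for $G_1$, and $I^1_{x,x'}\times_SR$ for $G_2$.

Let $P\subset G$ be a $\mathbb Q$-subvariety whose complex points all conjugate $x_{\mathbb C}$ into $x'_{\mathbb C}$. Write its points as $c=\beta(\tilde c)z$ with $\tilde c\in G^\sharp$ and $z\in Z$. The elements $\tilde c$ span a subspace of $\operatorname{End}(V_{\mathbb C})$ which is defined over $\mathbb Q$ and has Hodge type $(0,0)$. So they lie in $\operatorname{Hom}(A_x,A_{x'})\otimes\mathbb C$. In particular $\mathcal X$ is stable under $G(\mathbb Q)_+$.

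Reducing $\tilde c$ modulo $p$ gives a $\mathbb Q$-morphism
$$P\to I_{x,x'},\qquad c\mapsto[c],$$
which is compatible with composition. We have $[c]_\ell=c$. By functoriality of the crystalline comparison, $[c]_p$ is $D_{\rm cris}$ of the intertwiner $c\colon\beta\rho_x\to\beta\rho_{x'}$. We record three consequences.

- **(a)** If $c\in G(\mathbb Q)_+\cap\mathcal G(\mathbb Z_p)$, then $[c]_p\in\mathcal G(O)$. Its image in $\mathcal G^c(O)$ is the change of frame at the point $\langle x,g\rangle=\langle cx,cg\rangle$.
- **(b)** If $c\in G(\mathbb Q)_+$, then $[c]_p\in\beta(G^\sharp(L))\,c$. Indeed $[\tilde c]_p\tilde c^{-1}\in G^\sharp(\bar L)$ does not depend on the lift $\tilde c$, so it is Galois invariant.
- **(c)** Let $s\in X^+$ factor through a maximal $\mathbb Q$-torus $T\subset G$. Then $\beta\rho_s=\rho_{T,\mu_s}$. So there is a $u\in G(L)$ such that $[t]_p=utu^{-1}$ for all $t\in T$, and $u^{-1}b_s\sigma(u)\in T(L)$ has Kottwitz invariant $-\mu_s$.

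### 3.3. CM lifts and points

Call a cocharacter $\lambda$ of a maximal torus of $I_x$ (or of $I^1_x$) *admissible* if its $p$-adic realization is conjugate to $\mu_x$ and its $\operatorname{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$-average realizes to $-\nu_{b_x}$. The following is our input in the Hodge-type case.

**Theorem 3.5 (Kisin).**

1. [Kis17, Corollary 1.3.11]. *If $f\in I^1_{x,x'}(\mathbb Q)$ and $f_p\in\mathcal G_1(O)$, then $\langle x,1\rangle=\langle x',f^p\rangle$ in $\mathscr S(G_1)(\bar k)$.*
2. [Kis17, Corollary 2.3.2]. *The group $I_x^1$ is connected and reductive, and modulo scalars it is $\mathbb R$-anisotropic. Its $\ell$-adic realization is the centralizer of the Frobenius $\pi_x$ of $\bar A_x$ over any finite field of sufficiently divisible degree.*
3. [Kis17, §2.2], [KSZ, Theorem 5.7.6]. *Every maximal torus $T\subset I^1_x$ has an admissible cocharacter. For each admissible $\lambda$ there are a $\mathbb Q$-embedding $i\colon T\to G_1$, a point $s\in\mathcal X$ with $\mu_s=i\lambda$, and $f\in I^1_{x,s}(\mathbb Q)$ with $ftf^{-1}=[i(t)]$ for all $t\in T$.*

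Since $I_x/Z=I_x^1/Z(G_1)$, the group $I_x$ is connected reductive of the same rank as $G$, and $I_x/Z$ is $\mathbb R$-anisotropic. Maximal tori and admissible cocharacters of $I_x$ and of $I^1_x$ correspond.

**Lemma 3.6.** *Theorem 3.5(3) holds with $(I_x,G)$ in place of $(I^1_x,G_1)$, and one can take $f\in I^\sharp_{x,s}(\mathbb Q)$.*

*Proof.* Apply Theorem 3.5(3) to the corresponding torus of $I^1_x$, and put $d=\mathrm{ab}(f)\in S(\mathbb Q)$. It suffices to find $c\in G_1(\mathbb Q)_+$ with $\mathrm{ab}(c)=d$. We may then replace $f$ by $[c]^{-1}f$, and extend the embedding from $T\cap I_x^\sharp$ by the identity on $Z$.

The $G^\sharp$-torsor $\mathrm{ab}^{-1}(d)\subset G_1$ has points everywhere locally.

- At $\ell\ne p$, it contains $f_\ell$.
- At $p$, the class $\kappa(f_p)\in\pi_1(G_1)$ is $\sigma$-invariant by (3.2). So it equals $\kappa(g_p)$ for some $g_p\in G_1(\mathbb Q_p)$. Then $\mathrm{ab}(g_p)^{-1}d$ is integral, and lifts to $\mathcal G_1(\mathbb Z_p)$ by Lang's theorem.
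- At $\infty$, it meets the identity component of $G_1(\mathbb R)$, because $S(\mathbb R)$ is connected.

The Hasse principle and real approximation for $G^\sharp$ now give $c$. ∎

**Proposition 3.7.**

1. *If $f\in I_{x,x'}(\mathbb Q)$ and $f_p\in\mathcal G(O)$, then $\langle x,g\rangle=\langle x',f^pg\rangle$.*
2. *Suppose that $\Phi^j\langle x,g\rangle$ and $\langle x',g'\rangle$ agree in $\mathscr S_{\mathsf K}(\bar k)$. Then there is an $f\in I_{x,x'}(\mathbb Q)$ with*
$$\Phi^j\langle x,g\rangle=\langle x',f^pg\rangle,\qquad f^pg\in g'\mathsf K^p,\qquad f_pN(b_x)\in\mathcal G(O).$$
*The first equality identifies the $\sigma^n$-pullback of the crystal at $\langle x,g\rangle$ with the crystal at $\langle x',f^pg\rangle$. The matrix of this identification is $\mathrm{pr}^c(f_pN(b_x))$.*

*Proof.* **Step 1: Part (1) when $f$ comes from $I^\sharp_{x,x'}(\mathbb Q)$.** As $\mathcal G^\sharp\to\mathcal G$ is finite, $f_p$ lies in $\mathcal G^\sharp(O)$. By Theorem 3.5(1), the points $\langle x,1\rangle$ and $\langle x',f^p\rangle$ of $\mathscr S(G_2)$ have the same image in $\mathscr S(G_1)\times\mathscr S(R)$.

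The map to this product is injective on complex points, since $G_2\subset G_1\times R$ [Kis10, Lemma 2.1.2]. As a limit of finite étale maps, it is then injective on $\bar k$-points. So the two points are equal. Apply $\beta$ and translate by $g$.

**Step 2: Every isogeny has the form $[c]f^\sharp$, with $c\in G(\mathbb Q)_+$ and $f^\sharp\in I^\sharp(\mathbb Q)$.** Choose a maximal torus $T\subset I_x$ and an admissible $\lambda$, and transport both to $I_{x'}$ by $f$. Lemma 3.6 gives $f_1\colon x\to s$ and $f_2\colon x'\to s'$ in $I^\sharp(\mathbb Q)$, with embeddings $i,i'\colon T\to G$.

Put $P=\{c\in G:cic^{-1}=i'\}$. Its complex points carry $s$ to $s'$. The isogeny $f'=f_2ff_1^{-1}$ has $f'_\ell\in P(\mathbb Q_\ell)$, so $f'=[f'_\ell]$. Since $P\to I_{s,s'}$ is a closed embedding over $\mathbb Q$, the element $c=f'_\ell$ is rational. It lies in $G(\mathbb Q)_+$ because $cs=s'$. Thus
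$$f=[c]\circ\big([\tilde c]^{-1}f_2^{-1}[\tilde c]\big)\circ f_1.$$
The middle factor lies in $I^\sharp$. It does not depend on the lift $\tilde c$, so it is rational.

**Step 3: Part (1) in general.** Write $f=[c]f^\sharp$. By (b) and the integrality of $f_p$, the class $\kappa(c)\in\pi_1(G)$ comes from $\pi_1(G^\sharp)$.

Take a Cartan decomposition $c=k_1\chi(p)k_2$ over $\mathbb Q_p$. The cocharacter $\chi$ then lifts to $G^\sharp$. The lift is unique, hence defined over $\mathbb Q_p$. Using (3.1),
$$c\in\mathcal G(\mathbb Z_p)\beta(G^\sharp(\mathbb Q_p))=\mathcal G(\mathbb Z_p)\beta(G^\sharp(\mathbb Q)_+).$$
Absorbing the second factor into $f^\sharp$, we may assume that $c\in\mathcal G(\mathbb Z_p)$. The claim holds for $[c]$ by (a), and then for $f^\sharp$ by Step 1.

**Step 4: Part (2).** The map $\mathscr S(G_2)\to\mathscr S_{\mathsf K}$, $z\mapsto\beta(z)g$, is a limit of finite étale maps. Hence $\Phi^j\langle x,1\rangle$ has a lift $[x'',g_2]$ mapping to $[x',g']$.

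By the reciprocity law for $(R,\mu_R)$, we have $\mathrm{ab}(g_2)=ez$. Here $e\in R(\mathbb Q)$ is such that $e\cdot\mathrm{ab}(N(b_x))$ is integral, and $z$ lies in the closure of $\mathcal O_F^\times$. The isogeny $Z(G_2)\to R$ maps an arithmetic subgroup onto a subgroup of finite index in $\mathcal O_F^\times$, and the closure of that arithmetic subgroup acts trivially on $\mathscr S(G_2)$. So we may assume $z=1$.

In $\mathscr S(G_1)$, the equality $\Phi^j\langle x,1\rangle=\langle x'',g_2\rangle$ identifies $\bar A_x^{(p^n)}$ with $\bar A_{x''}$. Composing this identification with the relative Frobenius gives $f_1\in I^1_{x,x''}(\mathbb Q)$. The element $f_1^p$ is the image of $g_2$, and $f_{1,p}N(b_x)\in\mathcal G_1(O)$ is the matrix of the identification.

Thus $f_2=(f_1,e)$ is an isogeny for $G_2$, with $f_2^p=g_2$ and $f_{2,p}N(b_x)\in\mathcal G_2(O)$. Since $[x'',g_2]$ maps to $[x',g']$, there is a $c\in G(\mathbb Q)_+\cap\mathcal G(\mathbb Z_p)$ with $cx''=x'$ and $c\beta(g_2)g\in g'\mathsf K^p$. By (a) and (S1), $f=[c]\,\beta(f_2)$ has all the required properties. ∎

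## 4. The weighted point count

We now bound the fixed points by Kottwitz's sum and show that the bound is attained. The element $g$ is again the one fixed in §2.

### 4.1. Kottwitz parameters

We recall the terms of [KSZ, §§1.6–1.8]. Let $\Sigma$ represent the stable classes of semisimple $\mathbb R$-elliptic elements of $G(\mathbb Q)$, modulo $Z(\mathbb Q)_{\mathsf K}$. For such a $\gamma_0$, put $I_0=G_{\gamma_0}^\circ$ and $\bar\iota(\gamma_0)=|(G_{\gamma_0}/I_0)(\mathbb Q)|$. Let $c_2(\gamma_0)$ be the number of everywhere locally trivial classes in $H^1_{\rm ab}(\mathbb Q,I_0)$ that vanish in $H^1_{\rm ab}(\mathbb Q,G)$.

A *Kottwitz parameter* is a triple $\mathfrak c=(\gamma_0,(a_\ell)_{\ell\ne p},[b])$. The classes $a_\ell\in H^1(\mathbb Q_\ell,I_0)$ vanish in $G$ and are almost all trivial. The class $[b]\in B(I_0)$ satisfies $\kappa_G(b)=\mu$.

The $a_\ell$ determine a conjugacy class $\gamma$ in $G(\mathbb A_f^p)$. The parameter is *$p^n$-admissible* if, for some $u\in G(L)$, the element $\delta=u^{-1}b\sigma(u)$ satisfies $N(\delta)=u^{-1}\gamma_0u$. In that case $\delta\in G(E_j)$.

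We need three facts about the Kottwitz invariant $\alpha$ [KSZ, §1.7].

- By its definition, $\alpha$ vanishes on $(\gamma_0,1,[b])$ if $\gamma_0$ and $b$ lie in a maximal torus $T$ through which some $s\in X$ factors, with $\kappa_T(b)=-\mu_s$.
- The vanishing of $\alpha$ is preserved when a parameter is transported along a stable conjugacy.
- If $\mathfrak c$ is admissible and $\alpha(\mathfrak c)=0$, there is a unique inner form $I(\mathfrak c)$ of $I_0$ that is given by $a_\ell$ at $\ell$, is given by $b$ at $p$, and is anisotropic modulo $Z$ at $\infty$.

Put $c_1(\mathfrak c)=\operatorname{vol}\big(I(\mathfrak c)(\mathbb Q)Z_{\mathsf K}\backslash I(\mathfrak c)(\mathbb A_f)\big)$, where $Z_{\mathsf K}$ has volume $1$. The same measure on $I(\mathfrak c)(\mathbb A_f)$ is used in the orbital integrals. Set
$$J(\mathfrak c)=\bar\iota(\gamma_0)^{-1}c_1(\mathfrak c)\operatorname{tr}\xi(\gamma_0)\,\mathrm O_\gamma(f^p)\,\mathrm{TO}_\delta(\phi).$$
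Let $J_1(\mathfrak c)$ be the same expression for $\xi=1$ and $\phi=\mathbf 1_\Omega$. Then $J_1(\mathfrak c)\geqslant0$, and $J_1(\mathfrak c)=0$ implies $J(\mathfrak c)=0$. Sums over $\mathfrak c$ run over admissible parameters with $\gamma_0\in\Sigma$ and $\alpha(\mathfrak c)=0$.

**Theorem 4.1 (Kisin–Shin–Zhu).** *For all $j\geqslant1$, we have $|\mathrm{Fix}|=\sum_{\mathfrak c}c_2(\gamma_0)J_1(\mathfrak c)$.*

This is the hyperspecial count made in [KSZ, §3.7] on the basis of their Theorem 6.3.5. Their final statement restricts to large $j$ only in order to convert this count into a trace.

### 4.2. Marked pairs

For $x\in\mathcal X$ and $\epsilon\in I_x(\mathbb Q)$, define
$$Y_p=\{u\in G(L):\ \epsilon_pu=N(b_x)\sigma^n(u),\ \ u^{-1}b_x\sigma(u)\in\Omega\}/\mathcal G(W_j),$$
$$Y^p=\{w\in G(\mathbb A_f^p):\ w^{-1}\epsilon^pw\in\mathsf K^pg^{-1}\}/\mathsf K^p_g.$$
Call $(x,\epsilon)$ a *pair* if $Y_p\ne\varnothing$, and let $H$ be the connected centralizer of $\epsilon$ in $I_x$. The element $\epsilon$ is semisimple, since $I_x/Z$ is anisotropic.

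For $u\in Y_p$ and $\delta=u^{-1}b_x\sigma(u)$, we have $N(\delta)=u^{-1}\epsilon_pu$. Hence
$$\text{the grading by the valuations of the eigenvalues of }\epsilon_p\text{ is }n\nu_{b_x}.\tag{4.1}$$

**Lemma 4.2.** *For a pair, each realization maps $H$ onto the connected centralizer in $G$ of the image of $\epsilon$. After extending scalars, all these realizations lie in one Galois-stable conjugacy class $\Theta$ of embeddings $H_{\overline{\mathbb Q}}\to G_{\overline{\mathbb Q}}$.*

*Proof.* Choose a maximal torus $T\subset I_x$ containing $\epsilon$. By Lemma 3.6, we may assume that $T$ acts through $[i]$ for an embedding $i\colon T\to G$. Every realization then restricts on $T$ to a conjugate of $i$, using (c) at $p$.

Let $\chi$ be a root of $T$ in $G$ with $\chi(\epsilon)=1$. Its Galois conjugates are also trivial on $\epsilon$, so by (4.1) they are orthogonal to $\nu_{b_x}$. The analogue of (4.1) for $\pi_x^{-1}$ shows that $\chi(\pi_x)$ is a unit at every place above $p$.

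This number is also a unit at the other finite places, and has absolute value $1$ at the infinite ones. So it is a root of unity. By Theorem 3.5(2), $\chi$ is a root of $I_x$, and hence of $H$. This proves the first claim.

Over any algebraically closed field, the isomorphisms $H\to G^\circ_{i(\epsilon)}$ extending $i$ form a single $T$-orbit. Take $\Theta$ to be their conjugacy class. ∎

**Definition 4.3.** A *marking* of a pair by $\gamma_0\in G(\mathbb Q)$ is a Galois-stable $I_0$-orbit $\mathfrak m$ of elements $\theta\in\Theta$ with $\theta(\epsilon)=\gamma_0$.

These $\theta$ are isomorphisms $H\to I_0$. They form a homogeneous space under $G_{\gamma_0}$ with stabilizer $Z(I_0)$. The extensions of $i$ determine a marking by $i(\epsilon)$, which is $\mathbb R$-elliptic. Consequently:

- markings by $\gamma_0$ exist exactly when $\gamma_0$ is stably conjugate to $i(\epsilon)$, and there are then $\bar\iota(\gamma_0)$ of them;
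- the group $I_{x,\epsilon}(\mathbb Q)/H(\mathbb Q)$ acts freely on them, where $I_{x,\epsilon}$ is the full centralizer. Indeed, an element of $I_x$ centralizing $H$ lies in $H$.

**Construction 4.4.** We attach a Kottwitz parameter to a marked pair. For a finite place $v$, let $P_v$ be the variety of $u\in G$ such that the embedding $e\mapsto u^{-1}e_vu$ of $H$ lies in $\mathfrak m$. It is a right $I_0$-torsor, over $\mathbb Q_\ell$ if $v=\ell$ and over $L$ if $v=p$.

Put $a_\ell=[P_\ell]$. By Steinberg's theorem there is a $u\in P_p(L)$. By (3.2), the element $b=u^{-1}b_x\sigma(u)$ lies in $I_0(L)$. Set $\mathfrak c=(\gamma_0,(a_\ell),[b])$.

For the marking determined by $i$, property (c) shows that $\mathfrak c=(i(\epsilon),1,[b])$ with $\kappa_T(b)=-\mu_s$. Any other marking is obtained from this one by a stable conjugacy, which transports the torsors $P_v$. So $\mathfrak c$ is always a Kottwitz parameter with $\alpha(\mathfrak c)=0$.

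It is $p^n$-admissible because $Y_p\neq\varnothing$. One may take $\gamma=\epsilon^p$, and $\delta=u^{-1}b_x\sigma(u)$ for any $u\in Y_p$. By Lemma 4.2, the marking makes $H$ the inner form $I(\mathfrak c)$.

**Proposition 4.5.** *The number $m(\mathfrak c)$ of isomorphism classes of marked pairs with parameter $\mathfrak c$ is at most $c_2(\gamma_0)$.*

*Proof.* Fix a maximal torus $T\subset I(\mathfrak c)$. For each such marked pair $M$, choose an isomorphism of inner forms $I(\mathfrak c)\simeq H$. By (4.1), admissibility of a cocharacter of $T$ does not depend on $M$. Fix an admissible $\lambda$.

By Lemma 3.6, we may assume that $M$ is based at a point $s_M$ where $T$ acts through $[i_M]$, with $\mu_{s_M}=i_M\lambda$. The embeddings $i_M$ are conjugate over $\overline{\mathbb Q}$, so
$$P_{M,M'}=\{c\in G:\ ci_Mc^{-1}=i_{M'}\}$$
is a $T$-torsor. Its complex points carry $s_M$ to $s_{M'}$.

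For $c\in P_{M,M'}$, conjugation by $[c]$ is an automorphism of $I(\mathfrak c)$ fixing $T$ pointwise. It is therefore inner, so $[c]$ respects the markings. Thus the variety $\operatorname{Isom}(M,M')$ of isomorphisms of marked pairs is the $I(\mathfrak c)$-torsor induced by $P_{M,M'}$.

This torsor has points everywhere locally.

- At $\ell$, the realization identifies it with $\operatorname{Isom}(P_\ell,P'_\ell)$, and $a_\ell=a'_\ell$.
- At $p$, its $\mathbb Q_p$-points are the isomorphisms $P_p\to P'_p$ compatible with Frobenius, by (3.2). They exist because $[b]=[b']$.
- At $\infty$, conjugate by $G(\mathbb R)$ so that $s_M=s_{M'}$. Then $i_M$ and $i_{M'}$ embed $T$ as a maximal torus in the centralizer of $s_M$, and are conjugate there over $\mathbb C$. That centralizer is connected and compact modulo its center, so they are conjugate over $\mathbb R$.

Fix $M_0$, and let $\operatorname{inv}(M)$ be the image of $[P_{M_0,M}]\in H^1(\mathbb Q,T)$ in $H^1_{\rm ab}(\mathbb Q,I(\mathfrak c))=H^1_{\rm ab}(\mathbb Q,I_0)$. It is everywhere locally trivial. It vanishes in $H^1_{\rm ab}(\mathbb Q,G)$, because $P_{M_0,M}\subset G$.

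Suppose that $\operatorname{inv}(M)=\operatorname{inv}(M')$. Since $[P_{M,M'}]=[P_{M_0,M'}]-[P_{M_0,M}]$, the locally trivial torsor $\operatorname{Isom}(M,M')$ has trivial abelianized class. Abelianization is injective on locally trivial classes [Bor, Theorem 5.13], so $M\simeq M'$. ∎

### 4.3. Proof of the trace formula

By neatness, $Z(\mathbb Q)_{\mathsf K}$ maps trivially to $G^c$. Call a pair *normalized* if it has a marking by an element of $\Sigma$. Every pair becomes normalized after multiplying $\epsilon$ by an element of $Z(\mathbb Q)_{\mathsf K}$.

Let $\mathcal Y$ be the set of isogeny classes of quadruples $(x,\epsilon,u,w)$, where $(x,\epsilon)$ is a normalized pair, $u\in Y_p$ and $w\in Y^p$. Give such a quadruple the weight
$$\mathrm{wt}=\operatorname{tr}\xi(\epsilon_\ell)\,\phi\big(u^{-1}b_x\sigma(u)\big).$$

**Step 1: There is an injection $\mathrm{Fix}\to\mathcal Y$ taking the summand of Proposition 2.2 to $\mathrm{wt}$.**

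Lift $y\in\mathrm{Fix}$ to a point $\langle x,w\rangle$. Apply Proposition 3.7(2) to $\Phi^j\langle x,w\rangle$ and $\langle x,wg\rangle$, and let $\epsilon$ be the inverse of the resulting isogeny. Then we may take $\gamma_y=w^{-1}\epsilon^pw\in\mathsf K^pg^{-1}$. The element $\epsilon_p^{-1}N(b_x)$ lies in $\mathcal G(O)$, and its image in $\mathcal G^c(O)$ is the descent datum defining $\delta(y)$.

Multiplying $\epsilon$ by $Z(\mathbb Q)_{\mathsf K}$ changes neither this image nor $\operatorname{tr}\xi(\epsilon_\ell)$. By Lang's theorem, $\epsilon_p^{-1}N(b_x)=u\,\sigma^n(u)^{-1}$ for some $u\in\mathcal G(O)$. So $(x,\epsilon)$ is a pair, which we may take to be normalized. We have $u\in Y_p$ and $\delta(y)=\mathrm{pr}^c(u^{-1}b_x\sigma(u))$.

Make these choices once for each $y$, and send $y$ to $(x,\epsilon,u,w)$. The weights match.

If $y$ and $y'$ have the same image, then some isogeny $f$ satisfies $f_pu\in u'\mathcal G(W_j)$ and $f^pw\in w'\mathsf K_g^p$. Then $f_p$ is integral, and $y=y'$ by Proposition 3.7(1).

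**Step 2: We have $\sum_{\mathcal Y}\mathrm{wt}=\sum_{\mathfrak c}m(\mathfrak c)J(\mathfrak c)$ and $|\mathcal Y|=\sum_{\mathfrak c}m(\mathfrak c)J_1(\mathfrak c)$.**

An isogeny class of normalized pairs contributes the set $I_{x,\epsilon}(\mathbb Q)\backslash(Y_p\times Y^p)$.

Suppose that $e\in I_{x,\epsilon}(\mathbb Q)$ fixes a point of $Y_p\times Y^p$. The values at $e$ of the roots of $G$ are then units at all finite places, and have absolute value $1$ at all infinite places. They are thus roots of unity, and equal $1$ by neatness. So every stabilizer is $Z(\mathbb Q)_{\mathsf K}$.

It follows that the weighted size of the contribution is $[I_{x,\epsilon}(\mathbb Q):H(\mathbb Q)]^{-1}$ times that of $H(\mathbb Q)\backslash(Y_p\times Y^p)$. Choose a marking, with parameter $\mathfrak c$. An $H(\mathbb A_f)$-orbit with stabilizer $U$ consists of $c_1(\mathfrak c)/\operatorname{vol}(U)$ orbits of $H(\mathbb Q)$.

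By Lemma 4.2, $H(\mathbb A_f)$ is the product of the connected centralizer of $\gamma$ and the connected $\sigma$-centralizer of $\delta$. The set $Y_p$ is identified with $\{v\in G(E_j)/\mathcal G(W_j):v^{-1}\delta\sigma(v)\in\Omega\}$. Summing $\mathrm{wt}/\operatorname{vol}(U)$ over the $H(\mathbb A_f)$-orbits therefore gives
$$\operatorname{tr}\xi(\gamma_0)\,\mathrm{TO}_\delta(\phi)\,\frac{\mathrm O_\gamma(\mathbf 1_{\mathsf K^pg^{-1}})}{\operatorname{vol}(\mathsf K_g^p)}.$$
The last factor is $\mathrm O_\gamma(f^p)$, because $\mathsf K^pg^{-1}\mathsf K^p$ is a disjoint union of $[\mathsf K^p:\mathsf K_g^p]$ conjugates of $\mathsf K^pg^{-1}$.

The pair thus contributes
$$\frac{\bar\iota(\gamma_0)}{[I_{x,\epsilon}(\mathbb Q):H(\mathbb Q)]}\,J(\mathfrak c),$$
whichever marking was chosen. The fraction is the number of isomorphism classes of marked pairs lying over it. Summing gives the first identity, and the same computation with weight $1$ gives the second.

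**Step 3: The inequality is an equality.**

Steps 1 and 2, Proposition 4.5 and Theorem 4.1 give
$$|\mathrm{Fix}|\ \leqslant\ |\mathcal Y|\ =\ \sum_{\mathfrak c}m(\mathfrak c)J_1(\mathfrak c)\ \leqslant\ \sum_{\mathfrak c}c_2(\gamma_0)J_1(\mathfrak c)\ =\ |\mathrm{Fix}|.$$
The set $\mathrm{Fix}$ is finite. So $\mathrm{Fix}\to\mathcal Y$ is bijective, and $m(\mathfrak c)=c_2(\gamma_0)$ whenever $J_1(\mathfrak c)\neq0$. Hence
$$\sum_{y\in\mathrm{Fix}}\operatorname{tr}\xi(\gamma_{y,\ell})\,\phi_{\tau,h}(\delta(y))=\sum_{\mathfrak c}c_2(\gamma_0)J(\mathfrak c)$$
for every $j\geqslant1$. With Proposition 2.2 and the properness statement in (S2), this proves part (2) of the Main Theorem. ∎

## References

- [Art] M. Artin, *Versal deformations and algebraic stacks*, Invent. Math. 27 (1974).
- [Ber] V. Berkovich, *Vanishing cycles for formal schemes II*, Invent. Math. 125 (1996).
- [Bor] M. Borovoi, *Abelian Galois cohomology of reductive groups*, Mem. AMS 132 (1998).
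- [GM] Z. Gardner, K. Madapusi, *An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups*, arXiv:2412.10226.
- [IKY] N. Imai, H. Kato, A. Youcis, *The prismatic realization functor for Shimura varieties of abelian type*, arXiv:2310.08472.
- [Kis10] M. Kisin, *Integral models for Shimura varieties of abelian type*, J. AMS 23 (2010).
- [Kis17] M. Kisin, *Mod $p$ points on Shimura varieties of abelian type*, J. AMS 30 (2017).
- [KPZ] M. Kisin, G. Pappas, R. Zhou, *Integral models of Shimura varieties with parahoric level structure, II*, arXiv:2409.03689.
- [KSZ] M. Kisin, S. W. Shin, Y. Zhu, *The stable trace formula for Shimura varieties of abelian type*, arXiv:2110.05381. Numbering follows the 2021 version.
- [Kot] R. Kottwitz, *Points on some Shimura varieties over finite fields*, J. AMS 5 (1992).
- [Lee] D. U. Lee, *Galois gerbs and Lefschetz number formula for Shimura varieties of Hodge type*, preprint (2018).
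- [Lov] T. Lovering, *Integral canonical models for automorphic vector bundles of abelian type*, arXiv:1605.02717.
- [MY] K. Madapusi, A. Youcis, *On canonicity for integral models of Shimura varieties with hyperspecial level*, arXiv:2604.06442.
- [Mie] Y. Mieda, *On $\ell$-independence for the étale cohomology of rigid spaces over local fields*, Compos. Math. 143 (2007).
- [San] J.-J. Sansuc, *Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres*, J. reine angew. Math. 327 (1981).
- [Sch1] P. Scholze, *The local Langlands correspondence for $\mathrm{GL}_n$ over $p$-adic fields*, Invent. Math. 192 (2013).
- [Sch2] P. Scholze, *The Langlands–Kottwitz method and deformation spaces of $p$-divisible groups*, J. AMS 26 (2013).
- [Var] Y. Varshavsky, *Lefschetz–Verdier trace formula and a generalization of a theorem of Fujiwara*, GAFA 17 (2007).
- [Wu] P. Wu, *Arithmetic compactifications of integral models of Shimura varieties of abelian type*, preprint (2025).
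- [You] A. Youcis, *On the Langlands–Kottwitz–Scholze method*, arXiv preprint (September 2026).
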